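\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\comp}{\mathtt{c}}
\DeclareMathOperator{\Sym}{Sym}
\setenumerate[1]{label={(\arabic*)}}

\begin{document}

\title{A Short Proof That Finitely Generated Groups Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrison-Trainor and Ho proved that every finitely generated structure is effectively bi-interpretable, in a uniform way, with a finitely generated group in which five constants are named, and that the orbit of these constants has a quantifier-free definition. Their proof uses small cancellation theory.

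We give a short, elementary proof of the same theorem. The structure is coded by three involutive automorphisms of a free group, and the group we build is an explicit semidirect product. It needs only two constants, which is the least possible number.
\end{abstract}

\section{Introduction}

To find a structure with prescribed computability-theoretic behavior in a given class, one can first build it in a convenient language and then code it into the class. A class which can absorb every structure in this way is called universal. Hirschfeldt, Khoussainov, Shore, and Slinko \cite{HKSS} gave such codings for several classes, including graphs and, with finitely many constants, 2-step nilpotent groups. Montalb\'an \cite{MonICM} formalized universality using effective bi-interpretations, and Harrison-Trainor, Melnikov, Miller, and Montalb\'an \cite{HTMMM} showed that computable functors lead to the same notion.

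After coding one particular finitely generated structure into a group in their work on Scott sentences \cite{HTHoScott}, Harrison-Trainor and Ho found a general coding which preserves finite generation. The purpose of this paper is to give a simpler proof of their result:

\begin{theorem}[Harrison-Trainor and Ho \cite{HTHo}]\label{thm:main}
Finitely generated groups, with finitely many constants named, are universal among finitely generated structures.
\end{theorem}

\noindent We prove it in the stronger form of \cite[Theorem 3.1]{HTHo}, which applies to all countable structures and also defines the orbit of the constants.

The only earlier proof we know of is the one in \cite{HTHo}. It writes the diagram of the structure into a $C'(1/20)$ presentation. Most of the work lies in showing that certain long equations have no unintended solutions, by a case analysis based on Greendlinger's lemma and the description of torsion in small cancellation groups. Dehn's algorithm solves the word problem, and the bi-interpretation is obtained from the main theorem of \cite{HTMMM}.

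We put the diagram into an automorphism of a free group instead. The free group embeds in the resulting semidirect product, so our one nontrivial equation can be solved there, by looking at the first two letters of a reduced word. The only outside ingredients are the textbook facts about free products and symmetric groups listed in Section \ref{sec:free}. The bi-interpretation is written down directly.

Several of the ideas have earlier sources. From \cite{HTHo} we keep the plan of turning the functions of the structure into group words and of using torsion to locate the constants. Reaching infinitely many free generators by conjugating with the powers of one element goes back to Higman, Neumann, and Neumann \cite{HNN}, and is also used in \cite{HTHoScott}. Treating tuples of terms as maps between powers of a set is the viewpoint of Lawvere \cite{Lawvere}. The equation in Lemma \ref{lem:basis} comes from Kan's description \cite{Kan} of the basis of a free group in terms of a comultiplication. Finally, Prze\'zdziecki \cite{Prz} anchored a coding of graphs into groups by a finite subgroup with only inner automorphisms, which is located through an action on a tree. We use that device in Lemma \ref{lem:orbit}.

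Section \ref{sec:background} recalls the definitions, and Section \ref{sec:groups} contains the proof.

\section{Background on Interpretations and Universality}\label{sec:background}

Throughout, languages are computable and may be infinite, and structures are countable and nonempty. The identity of a group is $e$.

\subsection{Effective Interpretations}

A relation on finite tuples from a structure is \emph{$\Sigma^\comp_1$-definable} if it is defined by computably enumerable disjunctions of finitary existential formulas without parameters, uniformly in the lengths of the tuples. It is \emph{$\Delta^\comp_1$-definable} if both it and its complement are $\Sigma^\comp_1$-definable.

\begin{definition}[see \cite{MonICM,HTMMM}]
An \emph{effective interpretation} of $\mc{A}$ in $\mc{B}$ is a map from a set $D \subseteq B^{<\omega}$ onto $A$ such that $D$ and the preimages of equality, of the relations of $\mc{A}$, and of the graphs of its functions and constants are uniformly $\Delta^\comp_1$-definable in $\mc{B}$.

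Interpretations in both directions compose to give a partial map from $(A^{<\omega})^{<\omega}$ onto $A$, and similarly for $B$. They form an \emph{effective bi-interpretation} if these two maps are $\Delta^\comp_1$-definable in $\mc{A}$ and in $\mc{B}$ respectively.
\end{definition}

\subsection{Universality}

\begin{definition}[\cite{HTHo}]
A class of finitely generated structures is \emph{universal among finitely generated structures} if, for every language $\mc{L}$, each finitely generated $\mc{L}$-structure is effectively bi-interpretable with a member of the class, by formulas which depend only on $\mc{L}$.
\end{definition}

\section{Groups with Two Constants Are Universal}\label{sec:groups}

Theorem \ref{thm:main} is an immediate consequence of the following statement.

\begin{theorem}\label{thm:strong}
Let $\mc{L}$ be a language. From any $\mc{L}$-structure $\mc{A}$ one can uniformly compute a group $G(\mc{A})$ and elements $c,d \in G(\mc{A})$ such that:
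\begin{enumerate}
\item $\mc{A}$ and $(G(\mc{A}),c,d)$ are effectively bi-interpretable, by formulas depending only on $\mc{L}$.
\item A finitary quantifier-free formula defines the automorphism orbit of $(c,d)$ in $G(\mc{A})$.
\item $G(\mc{A})$ is finitely generated exactly when $\mc{A}$ is.
\end{enumerate}
\end{theorem}

\noindent The version with five constants in \cite{HTHo} is obtained by repeating $d$.

\subsection{The Number of Constants}

It is shown in \cite{HTHo} that some constants are necessary. A small extension of that argument, not needed for the proof, shows that one is too few. Let $\mc{A}$ be $\omega$ with the successor function and a non-computable unary relation. It is finitely generated and rigid, and has no computable copy. Suppose it is effectively bi-interpretable with $(G,c)$, where $G$ is a finitely generated group. Bi-interpretations preserve rigidity \cite[Lemma 5.3]{MonICM}, so $(G,c)$ is rigid. Conjugation by $c$ fixes $c$, so $c$ is central. Then every inner automorphism fixes $c$, so $G$ is abelian. Hence $(G,c)$ has a computable copy, and so does $\mc{A}$, a contradiction.

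\subsection{Free Products}\label{sec:free}

Let $P$ be the free product of nontrivial groups $P_i$, $i \in I$. We use the following standard facts; see \cite[Section IV.1]{LS} and \cite[Section I.4]{Serre}.
\begin{itemize}
\item Each element of $P$ is uniquely a product of \emph{syllables}, that is, of nontrivial elements of the factors, with adjacent syllables in different factors. An element of finite order is conjugate into a factor.
\item Take as vertices the elements $q \in P$ and the cosets $qP_i$, and join $q$ to $qP_i$ for each $i$. This graph is a tree.
\item A finite group acting on a tree without reversing any edge fixes a vertex.
\end{itemize}
We also use two facts about the symmetric group $\Sym(11)$: all of its automorphisms are inner, and each of its nontrivial normal subgroups contains the $3$-cycles \cite[Chapters 3 and 7]{Rotman}.

\begin{lemma}\label{lem:free}
Let a finite group $K$ act on $I$, and on $P$ by automorphisms, so that $\sigma(P_i) = P_{\sigma(i)}$ for $\sigma \in K$ and $i \in I$.
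\begin{enumerate}
\item If $\sigma \in K$ fixes $p \in P$, and $p$ has a syllable in $P_i$, then $\sigma(i) = i$.
\item If no point of $I$ is fixed by all of $K$, then every finite subgroup of $P \rtimes K$ which projects onto $K$ is conjugate to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the uniqueness of the syllables. For (2), let $P \rtimes K$ act on the tree above by
\[ (p\sigma) \cdot q = p\,\sigma(q), \qquad (p\sigma) \cdot qP_i = p\,\sigma(q)P_{\sigma(i)}. \]
The two kinds of vertices are preserved, so a finite subgroup $K'$ fixes a vertex. If $K'$ projects onto $K$, this vertex is not a coset $qP_i$, because some element of $K$ moves $i$. So it is an element $q \in P$, whose stabilizer is $qKq^{-1}$. Since $|K'| \geq |K|$, we get $K' = qKq^{-1}$.
\end{proof}

\subsection{Construction}

Fix an $\mc{L}$-structure $\mc{A}$, and let $T$ be the set of nonempty finite tuples $\la a_1,\ldots,a_k \ra$ from $A$. We identify $a$ with $\la a \ra$, so that $A \subseteq T$.

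We first describe $\mc{A}$ by unary maps on $T$. An \emph{instruction} $(k,\theta,\bar{r})$ consists of a number $k \geq 1$, an atomic formula $\theta$, and a nonempty tuple of terms $\bar{r}$, with all variables among $v_1,\ldots,v_k$. It determines the partial map from $T$ to $T$ given by
\[ \la \bar{a} \ra \longmapsto \la \bar{r}(\bar{a}) \ra \qquad \text{for those } \bar{a} \in A^k \text{ with } \mc{A} \models \theta(\bar{a}). \]
Index the instructions computably by the integers $n \neq 0,1$, and let $g_n$ be the map determined by the $n$th instruction. Let $g_1$ be the identity on $T$.

Let $F$ be the free group on letters $x_n$, for $x \in T$ and $n \in \mathbb{Z}$. We identify $x$ with $x_0$, so that $T \subseteq F$, and we put $g_n(x) = e$ wherever $g_n$ was undefined. Define endomorphisms of $F$ by
\[
\alpha(x_n) = x_{-n}, \qquad
\beta(x_n) = x_{1-n}, \qquad
\gamma(x_n) = \begin{cases} x_0^{-1} & \text{if } n = 0,\\ x_n\, g_n(x) & \text{if } n \neq 0. \end{cases}
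\]
All three are automorphisms of order two; for $\gamma$, this is because $\gamma$ inverts $g_n(x)$. They carry the whole coding.

We now make $\alpha,\beta,\gamma$ into conjugations, and add a finite group whose job is to locate them. Let:
\begin{itemize}
\item $K = \Sym(11)$, with generators $c = (1\;2)$ and $d = (1\;2\;\cdots\;11)$;
\item $W$ be the free product of groups $\{e,t_S\}$ of order two, one for each $S \subseteq \{1,\ldots,11\}$ of size $3$, $4$, or $5$;
\item $H = W \rtimes K$, where $\sigma t_S \sigma^{-1} = t_{\sigma(S)}$;
\item $N = F_1 * \cdots * F_{11}$ be the free product of eleven copies of $F$, with $F_1 = F$.
\end{itemize}
Let $K$ act on $N$ by permuting the copies. Let $t_S$ act on all of the copies at once, as $\alpha$, $\beta$, or $\gamma$ according as $|S|$ is $3$, $4$, or $5$. These two actions commute and $|\sigma(S)| = |S|$, so together they give an action of $H$. Set
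\[ G = G(\mc{A}) = N \rtimes H. \]

Write $t_j$ for $t_{\{1,\ldots,j\}}$. Conjugation by $t_3,t_4,t_5$ acts on $F$ as $\alpha,\beta,\gamma$ respectively. Since $\beta\alpha(x_n) = x_{n+1}$, for $x \in T$ and $n \neq 0$ we have
\[ x_n = (t_4t_3)^n\, x\, (t_4t_3)^{-n} \qquad\text{and}\qquad g_n(x) = x_n^{-1}\, t_5\, x_n\, t_5. \tag{$*$} \]
Thus each $g_n$ is given by a group word in $x,t_3,t_4,t_5$ which does not depend on $\mc{A}$. Note also that $H$ is generated by $c,d,t_3,t_4,t_5$, and that $G$ is generated by $H$ and $T$.

To decode $\mc{A}$, we define $T$ inside $F$ (Lemma \ref{lem:basis}), and we define $F$ and the $t_j$ from the constants (Lemma \ref{lem:cent}). Lemmas \ref{lem:orbit}, \ref{lem:wp}, and \ref{lem:fg} then treat the orbit of the constants, the word problem, and finite generation.

\begin{lemma}\label{lem:basis}
An element $w \in F$ lies in $T$ if and only if
\[ w \neq e, \qquad \alpha(w) = w, \qquad \gamma(\beta(w)) = \beta(w)\,w. \]
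\end{lemma}

\begin{proof}
Each $x \in T$ satisfies these conditions, as $\beta(x) = x_1$ and $\gamma(x_1) = x_1x_0$. Conversely, suppose that $w$ satisfies them. Since $\alpha$ permutes the basis of $F$ and fixes only the letters in $T$, the element $w$ is a reduced word in $T$, of some length $\ell \geq 1$. So $\beta(w)w$ is reduced as written, and its first $\ell$ letters have subscript $1$.

The word $\gamma(\beta(w))$ comes from $w$ by replacing each $x$ by $x_1x_0$ and each $x^{-1}$ by $x_0^{-1}x_1^{-1}$. It too is reduced, since a cancellation could only arise from a subword $xx^{-1}$ or $x^{-1}x$ of $w$. So the two words agree letter by letter. The first letter has subscript $1$, so $w$ begins with a positive letter $x$. Then the second letter is $x_0$, so $\ell = 1$ and $w = x$.
\end{proof}

For $j \in \{1,3,4,5\}$, let $K_j \leq K$ be the setwise stabilizer of $\{1,\ldots,j\}$.

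\begin{lemma}\label{lem:cent}
The centralizer of $K_1$ in $G$ is $F$. For $j = 3,4,5$, the centralizer of $K_j$ is $\{e,t_j\}$.
\end{lemma}

\begin{proof}
The listed elements centralize $K_j$ by construction. Every element of $G$ is uniquely a product $yw\sigma$ with $y \in N$, $w \in W$, and $\sigma \in K$. Since $K$ normalizes each of these three subgroups, if $yw\sigma$ centralizes $K_j$ then so do $y$, $w$, and $\sigma$.

The only nonempty proper subsets of $\{1,\ldots,11\}$ invariant under $K_j$ are $\{1,\ldots,j\}$ and its complement, which has size at least $6$. So Lemma \ref{lem:free}(1) gives $y \in F$ and $w = e$ when $j = 1$, and gives $y = e$ and $w \in \{e,t_j\}$ otherwise. Finally, $\sigma$ commutes with the transpositions in $K_j$, so it preserves every two-element subset of either orbit of $K_j$. It therefore fixes pointwise each orbit of size at least $3$. This leaves at most one point, so $\sigma = e$.
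\end{proof}

\begin{lemma}\label{lem:orbit}
A finitary quantifier-free formula defines the orbit of $(c,d)$ in $G$.
\end{lemma}

\begin{proof}
Let $\varphi(c',d')$ say that $c \mapsto c'$, $d \mapsto d'$ extends to an embedding of $K$. This is finitary and quantifier-free: choose a word in $c,d$ for each element of $K$, using $c$ and $d$ for themselves, and say that the corresponding words in $c',d'$ are distinct and obey the multiplication table of $K$. Every pair in the orbit satisfies $\varphi$.

Conversely, suppose that $\varphi(c',d')$ holds, and let $K' \cong K$ be the subgroup generated by $c',d'$. The kernel $N \rtimes W$ of the projection $G \to K$ has no element of order $3$, because neither $N$ nor $W$ has one. So it meets $K'$ in a normal subgroup without elements of order $3$, which must be trivial. Hence $K'$ projects onto $K$. By Lemma \ref{lem:free}(2), the image of $K'$ in $G/N = W \rtimes K$ is conjugate to $K$, so after conjugating we may assume that $K' \leq N \rtimes K$. By the same lemma, we may conjugate again to get $K' = K$. As all automorphisms of $K$ are inner, $(c',d')$ is conjugate to $(c,d)$.
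\end{proof}

A \emph{pattern} is a group word $u(\bar{v})$ in $c,d,t_3,t_4,t_5$ and formal nonempty tuples of variables $\la v_{i_1},\ldots,v_{i_m} \ra$. Substituting elements of $A$ for the variables gives an element $u(\bar{a}) \in G$, and every element of $G$ has this form.

\begin{lemma}\label{lem:wp}
From a pattern $u$ one can compute a finitary quantifier-free $\mc{L}$-formula $\chi_u$, independent of $\mc{A}$, such that $u(\bar{a}) = e$ if and only if $\mc{A} \models \chi_u(\bar{a})$.
\end{lemma}

\begin{proof}
Move the letters from $H$ to the right end of $u(\bar{a})$, starting with the rightmost, by the rule $hy = h(y)h$ for $y \in N$. This involves $\mc{A}$ only when we need a value $g_n(x)$, where $x$ is given as a tuple of terms in $\bar{a}$. After at most one atomic question about $\bar{a}$, we know this value, either as $e$ or as another tuple of terms.

We end with a word in the free basis of $N$, followed by a word in the generators of $H$, and $u(\bar{a}) = e$ exactly when both are trivial. The first is tested by free reduction, which depends on finitely many equations between terms in $\bar{a}$. The second is tested using the normal form in the fixed group $W \rtimes K$. The procedure halts whatever answers it receives, so its decision tree is finite. Let $\chi_u$ be the disjunction, over the accepting branches, of the conjunction of the answers along the branch.
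\end{proof}

\begin{lemma}\label{lem:fg}
$G$ is finitely generated exactly when $\mc{A}$ is.
\end{lemma}

\begin{proof}
If the entries of $x \in T$ generate $\mc{A}$, then every element of $T$ is $g_n(x)$ for some $n$. By $(*)$, $G$ is generated by $x,c,d,t_3,t_4,t_5$.

Conversely, if $G$ is finitely generated, then it is generated by $H$ and a nonempty finite subset of $T$. Let $\mc{B} \subseteq \mc{A}$ be the substructure generated by the entries of these tuples. Let $N_{\mc{B}} \leq N$ be generated by the letters $x_n$, in all eleven copies of $F$, for which $x$ is a tuple from $\mc{B}$. Since $\mc{B}$ is closed under terms, $N_{\mc{B}}$ is invariant under $H$. So $N_{\mc{B}}H$ is a subgroup containing the generators of $G$, and hence $N_{\mc{B}} = N$. A proper subset of a free basis cannot generate, so $\mc{B} = \mc{A}$.
\end{proof}

It remains to write down the bi-interpretation.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
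By Lemma \ref{lem:wp}, a copy of $(G,c,d)$ is uniformly computable from $\mc{A}$. Parts (2) and (3) are Lemmas \ref{lem:orbit} and \ref{lem:fg}. We prove (1).

\medskip

\noindent\emph{Interpreting $\mc{A}$ in $(G,c,d)$.}
The elements of $K$ are words in $c,d$. So by Lemma \ref{lem:cent}, $F$ has a quantifier-free definition, and each $t_j$ is the unique solution of a quantifier-free formula. Using the $t_j$, the set $T$ has a quantifier-free definition by Lemma \ref{lem:basis}, and each $g_n$ is a group word by $(*)$. Let $\pi_{k,i}$ be the map $g_n$ for the instruction $(k,\,v_1 = v_1,\,v_i)$. For an atomic formula $\theta(v_1,\ldots,v_k)$, let $g_\theta$ be the map $g_n$ for the instruction $(k,\theta,v_1)$. Then:
\begin{itemize}
\item $A = \{x \in T \mid \pi_{1,1}(x) \neq e\}$;
\item for $a_1,\ldots,a_k \in A$, the element $\la \bar{a} \ra$ is the unique $x \in T$ with $\pi_{k,i}(x) = a_i$ for $i = 1,\ldots,k$;
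\item $\mc{A} \models \theta(\bar{a})$ if and only if $g_\theta(\la \bar{a} \ra) \neq e$.
\end{itemize}
So $A$ and its atomic relations are defined by quantifier-free formulas involving the auxiliary elements $t_j$ and $\la \bar{a} \ra$, which are themselves uniquely determined by quantifier-free conditions. Quantifying existentially over the auxiliary elements, in each formula and in its negation, gives uniform $\Delta^\comp_1$ definitions. Thus the identity map on $A \subseteq G$ is an effective interpretation.

\medskip

\noindent\emph{Interpreting $(G,c,d)$ in $\mc{A}$.}
Fix a computable list $u_1,u_2,\ldots$ of all patterns, allowing repetitions, in which the variables of $u_k$ are among $v_1,\ldots,v_k$. For $k \geq 1$ and $\bar{a} \in A^k$, put $f(\bar{a}) = u_k(\bar{a})$. Then $f$ maps the nonempty tuples from $A$ onto $G$. By Lemma \ref{lem:wp}, any group equation in $c$, $d$, and values of $f$ is equivalent to a quantifier-free $\mc{L}$-formula, computable from the equation and the lengths of the tuples. So $f$ is an effective interpretation.

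\medskip

\noindent\emph{The compositions.}
In $\mc{A}$, the composition has graph $\{(\bar{a},b) \mid f(\bar{a}) = \la b \ra\}$, which is $\Delta^\comp_1$-definable by Lemma \ref{lem:wp}. In $(G,c,d)$, the composition sends $\bar{a} \in A^k \subseteq G^k$ to $u_k(\bar{a})$. This is a group word, computable from $k$, in $c$, $d$, and the auxiliary elements $t_j$ and $\la a_{i_1},\ldots,a_{i_m} \ra$. Quantifying over these as before shows that its graph is $\Delta^\comp_1$-definable. None of the formulas used depends on $\mc{A}$.
\end{proof}

\begin{remark}
For Theorem \ref{thm:main} alone, one can omit $K$, and with it Lemmas \ref{lem:free}, \ref{lem:cent}, and \ref{lem:orbit}. Take the group $F \rtimes (C_2 * C_2 * C_2)$, where the generators $t_3,t_4,t_5$ of the three factors act as $\alpha,\beta,\gamma$, and name these three elements. The conditions of Lemma \ref{lem:basis}, with the automorphisms read as conjugations, define $T$ in this whole group. Indeed, the image of a solution in $C_2 * C_2 * C_2$ commutes with $t_3$, so it is $e$ or $t_3$, and $t_3$ fails the last equation. Thus every solution lies in $F$, and the rest of the proof goes through as above.
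\end{remark}

\end{document}
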